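\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gt}{\mathfrak}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\U}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Monomial bases and coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
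Molev and Yakimova found a monomial basis, labelled by Gelfand--Tsetlin-type patterns, in each
finite-dimensional irreducible representation of the symplectic Lie algebra. We give a short proof of
their theorem. It rests on the defining relations of the representation and on one change of variables
in a polynomial ring. Extremal projectors, semigroups of essential monomials, and Yangians are not used,
and the symplectic branching rule is a consequence of the argument instead of an ingredient. We also
recover their triangularity theorem for the Gelfand--Tsetlin basis in type {\sf A}.
\end{abstract}
\maketitle

\section*{Introduction}

A finite-dimensional irreducible module $V(\la)$ over a complex reductive Lie algebra
$\gt g=\gt n^-\oplus\gt h\oplus\gt n^+$ is spanned by the vectors $m\,v_\la$, where $v_\la$ is a highest
weight vector and $m$ is an ordered monomial in the negative root vectors. Vinberg asked for explicit
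conditions on the exponents that single out a basis. Feigin, Fourier, and Littelmann gave answers in
types {\sf A} and {\sf C} and developed a general method, see \cite{ffl:a,ffl:c,ffl:fm}. Molev and
Yakimova \cite{my} adapted this method to the chains of subalgebras
\[
\gl_1\subset\gl_2\subset\dots\subset\gl_n\qquad\text{and}\qquad
\spa_2\subset\spa_4\subset\dots\subset\spa_{2n}.
\]
The purpose of this note is to prove their two main theorems by elementary means. We begin with the
statements, keeping the notation of \cite{my}.

Let $E_{ij}$ be the matrix units. Suppose that $\la=(\la_1,\dots,\la_n)\in\CC^n$ and
$\la_i-\la_{i+1}\in\ZZ_+$ for all $i<n$. We write $L(\la)$ for the irreducible $\gl_n$-module whose
generator $v_\la$ is killed by the $E_{ij}$ with $i<j$ and satisfies $E_{ii}v_\la=\la_iv_\la$.
A {\em Gelfand--Tsetlin pattern} with top row $\la$ is an array $\La=(\la_{k\,i})_{1\le i\le k\le n}$
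such that $\la_{n\,i}=\la_i$ and
\[
\la_{k\,i}-\la_{k-1\,i}\in\ZZ_+,\qquad \la_{k-1\,i}-\la_{k\,i+1}\in\ZZ_+\qquad(1\le i<k\le n).
\]
These patterns label the Gelfand--Tsetlin basis $\{\xi_\La\}$ of $L(\la)$, which is recalled in
Section~\ref{sec:A}. Let $\succ$ be the lexicographical order on the patterns, where the rows are read
from the top down and each row from left to right. In ordered products below, $k$ increases from left to
right.

\begin{thmA}[\cite{my}]
For a Gelfand--Tsetlin pattern $\La$ with top row $\la$, put
\[
\pi_\La=\prod_{k=2,\dots,n}^{\longrightarrow}
\Big(E_{k\,1}^{\la_{k\,1}-\la_{k-1\,1}}\cdots E_{k\,k-1}^{\la_{k\,k-1}-\la_{k-1\,k-1}}\Big)\,v_\la .
\]
Then $\xi_\La=\sum_{\La'\succcurlyeq\La}d_{\La,\La'}\,\pi_{\La'}$ for some $d_{\La,\La'}\in\CC$ with
$d_{\La,\La}\ne0$. In particular, the $\pi_\La$ form a basis of $L(\la)$.
\end{thmA}

In type {\sf C}, matrix indices run over $-n,\dots,-1,1,\dots,n$, and $\spa_{2n}\subset\gl_{2n}$ is the
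span of the matrices
\[
F_{ij}=E_{ij}-\sgn i\,\sgn j\;E_{-j,-i}.
\]
Those with $i<j$ span $\gt n^+$, and those with $i>j$ span $\gt n^-$. The highest weights of
finite-dimensional irreducible modules are the tuples of integers $0\ge\la_1\ge\dots\ge\la_n$, where
$F_{ii}v_\la=\la_iv_\la$. A {\em type {\sf C} pattern} $\La$ with top row $\la$ consists of non-positive
integers $\la^{}_{k\,i}$ and $\la'_{k\,i}$, $1\le i\le k\le n$, such that $\la_{n\,i}=\la_i$ and
\begin{align*}
&\la'_{k\,1}\ge\la^{}_{k\,1}\ge\la'_{k\,2}\ge\la^{}_{k\,2}\ge\dots\ge\la'_{k\,k}\ge\la^{}_{k\,k}
&&(1\le k\le n),\\
&\la'_{k\,1}\ge\la^{}_{k-1\,1}\ge\la'_{k\,2}\ge\dots\ge\la^{}_{k-1\,k-1}\ge\la'_{k\,k}
&&(2\le k\le n).
\end{align*}

\begin{thmB}[\cite{my}]
As $\La$ runs over the type {\sf C} patterns with top row $\la$, the vectors
\[
\theta_\La=\prod_{k=1,\dots,n}^{\longrightarrow}
\Bigg(F_{k,-k}^{\,-\la'_{k\,1}}\prod_{i=1}^{k-1}
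F_{k,-i}^{\la^{}_{k-1\,i}-\la'_{k\,i+1}}F_{-i,-k}^{\la^{}_{k\,i}-\la'_{k\,i+1}}\Bigg)\,v_\la
\]
form a basis of the $\spa_{2n}$-module $V(\la)$.
\end{thmB}

Two proofs of Theorem~B are given in \cite{my}. The first combines the semigroup of essential monomials
with the extremal projector, calculations in the fundamental representations, and a comparison with the
restriction $\gl_{n+1}\downarrow\gl_{n-1}$. It finishes with a count based on the symplectic branching
rule. The second goes through lowering operators and a basis constructed by means of twisted Yangians.
More recently, Makedonskyi and Makhlin \cite{mm} obtained a whole family of monomial bases in type
{\sf C}, one of which is attached to the same patterns. They use pipe dreams, sagbi degenerations of a
Schubert variety, and the known number of patterns. A monomial basis labelled by these patterns appears
also in Ravinder's work on local Weyl modules \cite{r}.

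Our proof of Theorem~B quotes only textbook facts: the PBW theorem, complete reducibility, and the
defining relations \eqref{rel} of $V(\la)$. Let $\gt n_0^-=\gt n^-\cap\spa_{2n-2}$. In
Section~\ref{sec:co}, we observe that it is enough to find a basis of $V(\la)/\gt n_0^-V(\la)$; Theorem~A
follows at once from the same observation. In Section~\ref{sec:C}, the dual of this quotient is realised
as a space of polynomials in $x_i$ and $y_i$. Written in terms of the partial sums
$s_i=x_iy_i+\dots+x_ny_n$, each defining relation becomes a bound on the degree in a single variable. The
leading monomials of the solutions then have exactly the exponents of Theorem~B. Spanning and linear
independence are thus obtained together, and no dimension has to be known in advance.

Several of the ideas are borrowed. Replacing the multiplicity spaces by a quotient of $V(\la)$ goes back
to \cite{l,g1}, as is pointed out in \cite{my}, and Lemma~\ref{lm:lift} is a version of the inductive step
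of \cite[Sect.~1.3]{my} that needs no monomial order. Lemma~\ref{lm:dual} is a form of Zhelobenko's
{\em indicator system}, with which he derived the symplectic branching rule by relating it to
$\gl_{n+1}\downarrow\gl_{n-1}$, see \cite{z1,z2} and the account in \cite{a}. Our solutions of this system
are counterparts of the standard monomials of Kim and Yacobi \cite{ky}, with the identity
$x_iy_i=s_i-s_{i+1}$ in the role of their straightening relation; their proof of the basis property uses
the branching rule. Reading off a monomial basis from the extreme terms of polynomials is due to Vinberg,
see \cite[Sect.~2]{g2}. The contribution of this note is the direct route from the indicator system to the
vectors $\theta_\La$. We do not revisit the further results of \cite{my}, such as the second symplectic
basis or the comparison with the Yangian basis.

\section{Coinvariants and the branching problem}\label{sec:co}

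\subsection{Lifting a basis}
Let $\gt g_0=\gt n_0^-\oplus\gt h_0\oplus\gt n_0^+$ be a reductive Lie algebra, and let $V'(\mu)$ denote
its irreducible module with a highest weight vector $v'_\mu$ of weight $\mu$. We write $\mu'>\mu$ if
$\mu'-\mu$ is a non-empty sum of positive roots of $\gt g_0$. Let $V$ be a finite-dimensional completely
reducible $\gt g_0$-module, and let $V^+$ be the subspace killed by $\gt n_0^+$. There is an
$\gt h_0$-stable decomposition
\[
V=V^+\oplus\gt n_0^-V,
\]
as one sees on each irreducible summand. So the space of {\em coinvariants}
$\overline V=V/\gt n_0^-V$ is isomorphic to $V^+$ as an $\gt h_0$-module.

\begin{lm}\label{lm:lift}
Let $u_j\in V$ be vectors of $\gt h_0$-weights $\mu^{(j)}$ whose images form a basis of $\overline V$.
Let $w_j$ be the component of $u_j$ in $V^+$, and put $V_j=\U(\gt g_0)w_j$.

{\sf (i)} We have $V=\bigoplus_jV_j$ with $V_j\cong V'(\mu^{(j)})$, and
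\begin{equation}\label{tri}
m\,u_j\in m\,w_j+\bigoplus_{k\,:\ \mu^{(k)}>\mu^{(j)}}V_k\qquad\text{for all }\ m\in\U(\gt g_0).
\end{equation}

{\sf (ii)} For each $j$, let $M_j\subset\U(\gt g_0)$ be such that the vectors $m\,v'_{\mu^{(j)}}$,
$m\in M_j$, form a basis of $V'(\mu^{(j)})$. Then the vectors $m\,u_j$, for all $j$ and $m\in M_j$, form a
basis of $V$.
\end{lm}

\begin{proof}
The $w_j$ form a weight basis of $V^+$, which gives the direct sum decomposition. The vector $u_j-w_j$
has weight $\mu^{(j)}$ and lies in $\bigoplus_k\gt n_0^-V_k$. All weights of $\gt n_0^-V_k$ are smaller
than $\mu^{(k)}$. This proves \eqref{tri} for $m=1$, and hence for all $m$, since the $V_k$ are
submodules. In {\sf (ii)}, the vectors $m\,w_j$ form a basis of $V$, and by \eqref{tri} the vectors
$m\,u_j$ are obtained from them by a unitriangular matrix.
\end{proof}

\subsection{The Gelfand--Tsetlin basis in type {\sf A}}\label{sec:A}
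Let $\gt g_0=\gl_{n-1}\subset\gl_n$ be spanned by the $E_{ij}$ with $i,j<n$. The Gelfand--Tsetlin basis
\cite{gt,m} is defined through the classical decomposition
\begin{equation}\label{brA}
L(\la)=\bigoplus_\mu L'(\mu)
\end{equation}
into irreducible $\gt g_0$-modules, in which each possible second row $\mu$ of a pattern occurs once.
Namely, if $\La$ has second row $\mu$, then $\xi_\La$ is the Gelfand--Tsetlin vector of $L'(\mu)$ labelled
by $\La$ without its top row. This determines each $\xi_\La$ up to a non-zero factor, which does not
affect Theorem~A.

\begin{proof}[Proof of Theorem~A]
By the PBW theorem, $\overline{L(\la)}$ is spanned by the images of the vectors
$E_{n\,1}^{a_1}\cdots E_{n\,n-1}^{a_{n-1}}v_\la$. Their $\gt h_0$-weights
$(\la_1-a_1,\dots,\la_{n-1}-a_{n-1})$ are pairwise distinct. Hence the vectors
\[
u_\mu=E_{n\,1}^{\la_1-\mu_1}\cdots E_{n\,n-1}^{\la_{n-1}-\mu_{n-1}}v_\la ,
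\]
with $\mu$ as in \eqref{brA}, give a basis of $\overline{L(\la)}$. Let $w_\mu\in L'(\mu)$ be the highest
weight vectors provided by Lemma~\ref{lm:lift}.

We show by induction on $n$ that $\pi_\La$ is a combination of the $\xi_{\La'}$ with
$\La'\succcurlyeq\La$ in which $\xi_\La$ has a non-zero coefficient. The case $n=1$ is trivial. For $n>1$,
write $\pi_\La=m\,u_\mu$, where $\mu$ is the second row of $\La$ and $m$ is the product of the factors
with $k<n$. By the induction hypothesis for $L'(\mu)$, the vector $m\,w_\mu$ has an expansion of the
required form. By \eqref{tri}, the difference $\pi_\La-m\,w_\mu$ involves only patterns $\La'$ with second
row $\mu'>\mu$. For these, the first non-zero entry of $\mu'-\mu$ is positive, so that $\La'\succ\La$. The
claim follows, and it remains to invert a triangular matrix.
\end{proof}

\section{Monomial bases in the symplectic case}\label{sec:C}

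From now on, $\gt g=\spa_{2n}$ and $\gt g_0=\spa_{2n-2}$ is spanned by the $F_{ij}$ with $|i|,|j|<n$. If
$n=1$, then $\gt g_0=0$. A complement of $\gt n_0^-$ in $\gt n^-$ has the basis
\[
X_i=F_{n,i}=-F_{-i,-n},\qquad Y_i=F_{n,-i}\quad(1\le i<n),\qquad Z=F_{n,-n}.
\]
The only non-zero brackets among these elements are $[X_i,Y_i]=-[Y_i,X_i]=Z$.

Fix a highest weight $\la$. For $\mu\in\ZZ^{n-1}$, we adopt the conventions $\la_0=\mu_0=0$ and
$\mu_n=\la_n$. A pair $(\mu,\nu)\in\ZZ^{n-1}\times\ZZ^n$ is called {\em admissible} if
\begin{equation}\label{adm}
\max(\la_i,\mu_i)\le\nu_i\le\min(\la_{i-1},\mu_{i-1})\qquad\text{for }\ i=1,\dots,n.
\end{equation}
A type {\sf C} pattern with top row $\la$ is the same as an admissible pair, given by
$\nu_i=\la'_{n\,i}$ and $\mu_i=\la^{}_{n-1\,i}$, together with a type {\sf C} pattern with top row $\mu$.
For an admissible pair, set
\[
m_{\mu\nu}=Z^{-\nu_1}\prod_{i=1}^{n-1}Y_i^{\mu_i-\nu_{i+1}}X_i^{\la_i-\nu_{i+1}}.
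\]
Up to a sign, this is the factor of $\theta_\La$ with $k=n$. Since $[F_{ii},X_j]=-\delta_{ij}X_j$,
$[F_{ii},Y_j]=\delta_{ij}Y_j$, and $[F_{ii},Z]=0$ for $1\le i,j<n$, the vector $m_{\mu\nu}v_\la$ has
$\gt h_0$-weight $\mu$.

\begin{prop}\label{prop:main}
The images of the vectors $m_{\mu\nu}v_\la$, with $(\mu,\nu)$ admissible, form a basis of
$\overline{V(\la)}$.
\end{prop}

The proof will use the following description of $V(\la)$. The negative simple root vectors of $\gt g$ are
$f_1=\frac12F_{1,-1}$ and $f_i=F_{i,i-1}$ for $2\le i\le n$, and the values of $\la$ on the simple coroots
are $r_i=\la_{i-1}-\la_i$. By Harish-Chandra's theorem \cite[Theorem~21.4]{h}, the map $m\mapsto m\,v_\la$
induces an isomorphism
\begin{equation}\label{rel}
\U(\gt n^-)\Big/\sum_{i=1}^n\U(\gt n^-)f_i^{\,r_i+1}\;\cong\;V(\la).
\end{equation}

\subsection{A polynomial model}
The Lie algebra $\gl_{2n}$ acts on the polynomials in $t_{\pm1},\dots,t_{\pm n}$ by
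$E_{ij}\mapsto t_i\,\partial/\partial t_j$. The subalgebra $\gt n^-$ kills $t_n$, so it still acts by
derivations after we set $t_n=1$. Writing $x_i=t_i$ and $y_i=t_{-i}$ for $i>0$, we obtain an action of
$\gt n^-$ on
\[
P=\CC[x_1,\dots,x_{n-1},y_1,\dots,y_n],\qquad x_n=1.
\]
It is read off from the matrices:
\begin{gather}
f_1=x_1\pd{y_1},\qquad f_i=x_i\pd{x_{i-1}}-y_{i-1}\pd{y_i}\quad(2\le i\le n),\label{f}\\
X_i=\pd{x_i}-y_i\pd{y_n},\qquad Y_i=\pd{y_i}+x_i\pd{y_n},\qquad Z=2\pd{y_n}.\notag
\end{gather}
Introduce the polynomials
\[
s_i=x_iy_i+\dots+x_ny_n\quad(1\le i\le n),\qquad z=s_1.
\]
Since $x_n=1$, we may take $x_1,\dots,x_{n-1},y_1,\dots,y_{n-1},z$ as free generators of $P$. We have
$X_iz=0$, $Y_iz=2x_i$, and $Zz=2$, so in these coordinates
\[
X_i=\pd{x_i},\qquad Y_i=\pd{y_i}+2x_i\pd{z},\qquad Z=2\pd{z}.
\]

For $m\in\U(\gt n^-)$ and $\vp\in P$, let $\langle m,\vp\rangle$ be the constant term of $m\vp$.
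Multiplication by $x_i$ commutes with $Z$ and with all $Y_j$, and it yields polynomials with zero constant
term. Therefore, in multi-index notation with $a,b\in\ZZ_+^{n-1}$ and $c\in\ZZ_+$,
\begin{equation}\label{coef}
\langle Z^cY^bX^a,\vp\rangle=2^c\,a!\,b!\,c!\cdot\big(\text{the coefficient of }z^cy^bx^a\text{ in }\vp\big).
\end{equation}
The elements of $\gt n_0^-$ act as combinations of the $t_i\,\partial/\partial t_j$ with $|i|,|j|<n$. Hence
$\langle m,\vp\rangle=0$ for all $m\in\gt n_0^-\U(\gt n^-)$.

\begin{lm}\label{lm:dual}
The pairing $(m\,v_\la,\vp)\mapsto\langle m,\vp\rangle$ identifies the dual space of $\overline{V(\la)}$
with
\[
P(\la)=\{\vp\in P\mid f_i^{\,r_i+1}\vp=0\ \text{ for }\ i=1,\dots,n\}.
\]
\end{lm}

\begin{proof}
By the PBW theorem, the monomials $Z^cY^bX^a$ form a basis of $\U(\gt n^-)/\gt n_0^-\U(\gt n^-)$. By
\eqref{coef}, $P$ is the space of those linear functions on this quotient that vanish on all but finitely
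many of the monomials. For weight reasons, all but finitely many monomials kill $v_\la$. So every linear
function on $\overline{V(\la)}$ is given by a unique $\vp\in P$. In view of \eqref{rel}, a polynomial
$\vp$ arises in this way if and only if
\[
\langle m f_i^{\,r_i+1},\vp\rangle=\langle m,f_i^{\,r_i+1}\vp\rangle=0
\]
for all $i$ and all $m\in\U(\gt n^-)$. By \eqref{coef} again, this means that $f_i^{\,r_i+1}\vp=0$ for all
$i$.
\end{proof}

\subsection{Solutions of the indicator system}
Write $k_+=\max(k,0)$. For $\mu\in\ZZ^{n-1}$ and for an admissible pair $(\mu,\nu)$, respectively, put
\[
q_\mu=\prod_{i=1}^{n-1}x_i^{(\la_i-\mu_i)_+}\,y_i^{(\mu_i-\la_i)_+}\qquad\text{and}\qquad
\vp_{\mu\nu}=q_\mu\prod_{i=1}^ns_i^{\,\min(\la_{i-1},\mu_{i-1})-\nu_i}.
\]

\begin{lm}\label{lm:box}
The polynomials $\vp_{\mu\nu}$, with $(\mu,\nu)$ admissible, form a basis of $P(\la)$.
\end{lm}

\begin{proof}
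Grade $P$ by $\ZZ^{n-1}$ so that $\deg y_i=-\deg x_i$ is the $i$th unit vector for $i<n$, and
$\deg y_n=0$. The component of degree zero is
\[
\CC[x_1y_1,\dots,x_{n-1}y_{n-1},y_n]=\CC[s_1,\dots,s_n],
\]
the $s_i$ being algebraically independent, and the homogeneous components of $P$ are the spaces
$q_\mu\,\CC[s_1,\dots,s_n]$ with $\mu\in\ZZ^{n-1}$. The operators \eqref{f} are homogeneous, so $P(\la)$ is
a graded subspace. Thus we only have to decide when $\vp=q_\mu\,Q(s_1,\dots,s_n)$, with $Q\ne0$, belongs
to $P(\la)$.

The equation $f_i^{\,r_i+1}\vp=0$ says that $e^{\tau f_i}\vp$ has degree at most $r_i$ in the
indeterminate $\tau$. By \eqref{f}, the algebra homomorphism $e^{\tau f_i}\colon P\to P[\tau]$ acts as
follows:
\begin{align*}
&y_1\mapsto y_1+\tau x_1, && s_1\mapsto s_1+\tau x_1^2 &&\text{if }\ i=1,\\
&x_{i-1}\mapsto x_{i-1}+\tau x_i,\quad y_i\mapsto y_i-\tau y_{i-1}, &&
s_i\mapsto s_i-\tau x_iy_{i-1} &&\text{if }\ i>1.
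\end{align*}
It fixes the remaining $x_j$ and $y_j$. It also fixes each $s_j$ with $j\ne i$: for $j>i$ none of the
summands of $s_j$ moves, and for $j<i$ it suffices to note that $x_{i-1}y_{i-1}+x_iy_i$ is fixed. As $P$
has no zero divisors, we conclude that
\[
\deg_\tau e^{\tau f_i}\vp=(\la_{i-1}-\mu_{i-1})_++(\mu_i-\la_i)_++\deg_{s_i}Q.
\]
Here the first term is zero for $i=1$ and the second is zero for $i=n$, by our conventions. Since
$r_i=\la_{i-1}-\la_i$, the polynomial $\vp$ lies in $P(\la)$ if and only if
\[
\deg_{s_i}Q\le\min(\la_{i-1},\mu_{i-1})-\max(\la_i,\mu_i)\qquad\text{for }\ i=1,\dots,n.
\]
The solutions $Q$ span the same space as the monomials in $s_1,\dots,s_n$ that obey these bounds. By
\eqref{adm}, these monomials are exactly the $\vp_{\mu\nu}/q_\mu$ with $(\mu,\nu)$ admissible.
\end{proof}

\subsection{Leading monomials}
It remains to pair the polynomials $\vp_{\mu\nu}$ with the elements $m_{\mu\nu}$.

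\begin{proof}[Proof of Proposition~\ref{prop:main}]
Order the monomials in the coordinates $x,y,z$ lexicographically, with
$x_{n-1}>y_{n-1}>\dots>x_1>y_1>z$. We have $s_1=z$, while
\[
s_{i+1}=z-x_1y_1-\dots-x_iy_i
\]
has the leading term $-x_iy_i$ for $1\le i<n$. Hence the leading monomial of $\vp_{\mu\nu}$ is
\begin{equation}\label{lead}
q_\mu\,z^{-\nu_1}\prod_{i=1}^{n-1}(x_iy_i)^{\min(\la_i,\mu_i)-\nu_{i+1}}
=z^{-\nu_1}\prod_{i=1}^{n-1}y_i^{\mu_i-\nu_{i+1}}x_i^{\la_i-\nu_{i+1}}.
\end{equation}
Its exponents determine $(\mu,\nu)$, and they are the exponents of $m_{\mu\nu}$. Moreover, $m_{\mu\nu}$ is
of the form $Z^cY^bX^a$, because $X_i$ commutes with $Y_j$ for $i\ne j$. List the admissible pairs in
increasing order of the monomials \eqref{lead}. By \eqref{coef}, the square matrix with the entries
$\langle m_{\mu'\nu'},\vp_{\mu\nu}\rangle$ is triangular with non-zero diagonal. By Lemmas~\ref{lm:dual}
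and~\ref{lm:box}, the $\vp_{\mu\nu}$ form a basis of the dual space of $\overline{V(\la)}$. Therefore the
images of the $m_{\mu\nu}v_\la$ form a basis of $\overline{V(\la)}$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We use induction on $n$. For $n=1$, the theorem coincides with Proposition~\ref{prop:main}. For $n>1$,
write $\theta_\La=\pm\,m\,m_{\mu\nu}v_\la$, where $(\mu,\nu)$ is the admissible pair of $\La$ and
$m\in\U(\gt g_0)$ is the product of the factors with $k<n$. If $(\mu,\nu)$ is fixed and the rest of $\La$
varies, then the vectors $m\,v'_\mu$ form a basis of $V'(\mu)$ by the induction hypothesis. By
Proposition~\ref{prop:main}, Lemma~\ref{lm:lift}{\sf (ii)} applies to the vectors $m_{\mu\nu}v_\la$, and
the theorem follows.
\end{proof}

\begin{ex}
Take $n=2$, $\la=(-1,-2)$, and $\mu=(-1)$. Then $q_\mu=1$, and the admissible $\nu$ are $(0,-1)$,
$(-1,-1)$, $(0,-2)$, $(-1,-2)$. The corresponding polynomials $\vp_{\mu\nu}$ are
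\[
1,\qquad z,\qquad z-x_1y_1,\qquad z(z-x_1y_1).
\]
Their leading monomials $1$, $z$, $y_1x_1$, $zy_1x_1$ give the elements $m_{\mu\nu}=1$, $Z$, $Y_1X_1$,
$ZY_1X_1$.
\end{ex}

\begin{rmk}
Proposition~\ref{prop:main} and Lemma~\ref{lm:lift}{\sf (i)} show that the multiplicity of $V'(\mu)$ in
$V(\la)$ is the number of tuples $\nu$ satisfying \eqref{adm}. This is Zhelobenko's branching rule
\cite{z1}. They also show that the components of the vectors $m_{\mu\nu}v_\la$ in $V(\la)^+$ form a basis
of $V(\la)^+$. On vectors of dominant $\gt h_0$-weight, the projection onto $V(\la)^+$ along
$\gt n_0^-V(\la)$ is the extremal projector of $\gt g_0$. So we also recover the bases of the multiplicity
spaces constructed in \cite[Sect.~2.1]{my}.
\end{rmk}

\end{document}
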